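\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{no}[theorem]{Notation}
\newenvironment{remark}{\begin{re}\em}{\end{re}}
\newenvironment{notation}{\begin{no}\em}{\end{no}}

\newcommand\proof{\noindent{\bf Proof.\ }}
\newcommand\qed{\hspace*{\fill}Q.E.D.\par\medskip}
\newcommand\step[1]{\par\smallskip\noindent(#1)\ }
\newcommand\sO{{\cal O}}
\newcommand\sF{{\cal F}}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\fb{\mathfrak b}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand\theequation{\alph{equation}}

\begin{document}
\title{Geometric stability of the cotangent bundle\\ without foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
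\maketitle

\section*{Introduction}

Let $X$ be a complex projective variety of dimension $n\geq 1$, with universal cover $\tilde X$. One expects the canonical bundle of $X$ to be positive when $\tilde X$ has few compact subvarieties. Campana and Peternell [CP11] gave this expectation the following form.

\begin{theorem}\label{cover}
Let $X$ be normal and projective, with rational singularities.\\
(1) If $\chi(\sO_X)\neq 0$ and no compact subvariety of positive dimension passes through a very general point of $\tilde X$, then $X$ is of general type.\\
(2) If the singularities are terminal and $\tilde X$ has no compact subvariety of positive dimension (for instance if $\tilde X$ is Stein), then $K_X$ is nef. Unless $K_X$ is ample, both $K_X^n$ and $\chi(\sO_X)$ vanish.
\end{theorem}

\noindent An earlier theorem of Campana [Ca95] reduces this to a statement on holomorphic forms:

\begin{theorem}\label{big}
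A projective manifold $X$ is of general type as soon as one of the bundles $\Omega^p_X$ has a coherent subsheaf with big determinant.
\end{theorem}

\noindent Both statements follow quickly from the main theorem of [CP11], of which we give a new proof:

\begin{theorem}\label{main}
Let $X$ be a projective manifold which is not uniruled. Then for all $m\geq 1$, every torsion free quotient of $(\Omega^1_X)^{\otimes m}$ has pseudo-effective determinant.
\end{theorem}

The argument of [CP11] starts from the duality between pseudo-effective divisors and movable curves [BDPP13]. It develops Harder--Narasimhan filtrations for movable classes and shows that semi-stability for such classes is preserved by tensor products; Toma's proof of this uses the Kobayashi--Hitchin correspondence for Gauduchon metrics (see also [GKP16]). The outcome is a foliation of positive slope, which is studied in characteristic $p$. The standard proof today is that of Campana and P\u aun [CPa19]; see [Sc17] for a simplified account and [CaoP25] for the K\"ahler case. It keeps the first three steps, and replaces the last one by an algebraicity criterion for foliations and the positivity of relative canonical bundles.

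We use none of these results. The starting point is that a tensor field on $X$ lifts to any modification $\pi:Y\to X$, with poles bounded by a {\it fixed} multiple of $K_{Y/X}=K_Y-\pi^*K_X$. Such poles turn out to be harmless:

\begin{theorem}\label{dual}
Let $L$ be a line bundle on a projective manifold $X$ and $N\geq 0$ an integer. Suppose that
$$(\pi^*L+NK_{Y/X})\cdot H^{n-1}\geq 0$$
for every birational morphism $\pi:Y\to X$ from a projective manifold and every ample line bundle $H$ on $Y$. Then $L$ is pseudo-effective.
\end{theorem}

\noindent The case $N=0$ is the duality theorem of [BDPP13]. We prove the general case directly from Siu's inequality and Fujita's approximation theorem, the two facts on which [BDPP13] rests, by computing the vanishing order of one Jacobian determinant. After that only ample polarisations have to be considered, and for these Yau's theorem and the Bochner formula suffice. The numerical criterion of Miyaoka and Mori is used once, to see that $K_X$ is pseudo-effective. These four classical theorems, resolution of singularities and the basic properties of volumes are all that we quote in proving Theorem \ref{main}.

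The work closest to Theorem \ref{dual} is Trusiani's solution [Tr26], with an appendix by Boucksom, of a conjecture of Li [Li21] arising in K-stability: a big line bundle has Fujita approximations $(Y,H)$ for which $K_{Y/X}\cdot H^{n-1}$ tends to $0$. Theorem \ref{dual} could also be derived from that result and the differentiability of the volume [BFJ09]. The key step of [Tr26] is likewise a bound for discrepancies obtained from Jacobians, but the proof there also needs multiplier ideals, augmented base loci and the orthogonality theorem of [BDPP13]. We differentiate global sections instead, a device familiar from [EKL95]. The treatment of ample polarisations follows Enoki [En88], Cao [Cao13] and Guenancia [Gu16], and is included in full. What is new, to our knowledge, is the reduction of Theorem \ref{main} to ample polarisations, and the short proof of Theorem \ref{dual}.

The proof of Theorem \ref{main} consists of Sections 1, 4 and 5. Sections 2 and 3 recall from [CP11] how Theorems \ref{big} and \ref{cover} follow. The results of [CP11] on numerically trivial twists of $K_X$ are independent of these and are not discussed.

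\tableofcontents

\section{A Uniruledness Criterion}

A {\it modification} will be a birational morphism $\pi:Y\to X$ of connected projective manifolds. We identify $K_{Y/X}$ with the effective exceptional divisor defined by $\det(d\pi)$. A line bundle is {\it pseudo-effective} if its class lies in the closed cone generated by the effective divisors. The determinant of a torsion free sheaf $Q$ of rank $r$ is $\det Q=(\bigwedge^rQ)^{**}$.

We recall the criterion of Miyaoka and Mori [MM86].

\begin{theorem}\label{mm}
A projective manifold $Y$ of dimension $n$ is uniruled if $K_Y\cdot H^{n-1}<0$ for some ample line bundle $H$.
\end{theorem}

\noindent Theorem \ref{dual} will be proved in Section 4, and the next statement in Section 5.

\begin{proposition}\label{ample}
Let $Y$ be a projective manifold of dimension $n$ with $K_Y$ pseudo-effective. Let $L$ be a line bundle such that $H^0(Y,T_Y^{\otimes N}\otimes L)\neq 0$ for some $N\geq 0$. Then $L\cdot H^{n-1}\geq 0$ for all ample $H$.
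\end{proposition}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\pi:Y\to X$ be any modification and $H$ any ample line bundle on $Y$.

\step1 Since $Y$ is not uniruled, Theorem \ref{mm} gives $(\pi^*K_X+K_{Y/X})\cdot H^{n-1}\geq 0$. By Theorem \ref{dual}, $K_X$ is pseudo-effective. Hence so is $K_Y$.

\step2 Let $Q$ be a torsion free quotient of $(\Omega^1_X)^{\otimes m}$ of rank $r>0$, and put $L=\det Q$, $N=mr$. The composition
$$(\Omega^1_X)^{\otimes N}\to Q^{\otimes r}\to\det Q$$
is a non-zero section of $T_X^{\otimes N}\otimes L$. The adjugate matrix of $d\pi:T_Y\to\pi^*T_X$ is a map $\pi^*T_X\to T_Y\otimes\sO_Y(K_{Y/X})$ which is generically an isomorphism. Applying it to each of the $N$ factors, we obtain a non-zero section of
$$T_Y^{\otimes N}\otimes\pi^*L\otimes\sO_Y(NK_{Y/X}).$$
Thus $(\pi^*L+NK_{Y/X})\cdot H^{n-1}\geq 0$ by Proposition \ref{ample}. As $N$ does not depend on $Y$, Theorem \ref{dual} shows that $L$ is pseudo-effective.
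\qed

\begin{remark}
(1) If $K_X$ is assumed pseudo-effective from the start, as in [CPa19], then Theorem \ref{mm} is not needed and the proof stays in characteristic $0$.\\
(2) For a purely algebraic proof, one may replace step (1) and Section 5 by Miyaoka's theorem [Mi87]: if $Y$ is not uniruled, $\Omega^1_Y$ is nef on a general curve $C$ cut out by large multiples of $H$. Indeed, a line bundle on $C$ receiving a non-zero map from a tensor power of a nef bundle has non-negative degree.\\
(3) In [CP11] it is asked whether $\pi^*\Omega^1_X$ is also nef on such curves. Theorem \ref{dual} allows us to bypass this question.
\end{remark}

\section{Big subsheaves and varieties of general type}

\noindent{\bf Proof of Theorem \ref{big}.}
Let $\sF\subset\Omega^p_X$ have rank $r$ and big determinant; necessarily $p\geq 1$. Saturating $\sF$ adds an effective divisor to $\det\sF$, so we may take $Q=\Omega^p_X/\sF$ torsion free.

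If $X$ were uniruled, there would be a non-constant map $g:\mathbb P^1\to X$ through a very general point with $g^*T_X$ nef. Then $g^*\det\sF$ injects into $g^*\bigwedge^r\Omega^p_X$, whose dual is nef, and so has degree at most $0$. But a big line bundle has positive degree on curves through a general point. Hence $X$ is not uniruled.

Since $Q$ is a quotient of $(\Omega^1_X)^{\otimes p}$, Theorem \ref{main} shows that
$$\binom{n-1}{p-1}K_X=\det\sF+\det Q$$
is the sum of a big and a pseudo-effective line bundle. It is therefore big.
\qed

\section{Consequences for the Universal Cover}

As in [CP11], the link with $\tilde X$ is the following case of the comparison theorem [Ca95, 4.1].

\begin{theorem}\label{comp}
Let $Y$ be a projective manifold of positive dimension with $\chi(\sO_Y)\neq 0$. If no compact subvariety of positive dimension passes through a very general point of $\tilde Y$, then some $\Omega^p_Y$ has a coherent subsheaf with big determinant.
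\end{theorem}

\noindent{\bf Proof of Theorem \ref{cover}.}
(1) Let $Y\to X$ be a projective resolution. The singularities being rational, $\chi(\sO_Y)=\chi(\sO_X)\neq 0$. The induced map $\tilde Y\to\tilde X$ is a local isomorphism at a general point. A positive-dimensional compact subvariety through a very general point of $\tilde Y$ would therefore map to one through a very general point of $\tilde X$. So Theorem \ref{comp} applies, and $Y$ is of general type by Theorem \ref{big}.

\step2 Every map $\mathbb P^1\to X$ lifts to $\tilde X$, hence is constant. By the cone theorem [KM98, 3.7], $K_X+B$ is then nef for every klt pair $(X,B)$ with $B$ effective. In particular $K_X$ is nef.

If $K_X^n>0$, then $K_X$ is big, and we write $K_X\sim_{\bQ}A+B$ with $A$ ample and $B$ effective. For small rational $\epsilon>0$ the pair $(X,\epsilon B)$ is klt, so $(1+\epsilon)K_X\sim_{\bQ}(K_X+\epsilon B)+\epsilon A$ is ample. If $K_X^n=0$, then $X$ is not of general type, and (1) gives $\chi(\sO_X)=0$.
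\qed

\section{Pseudo-effectivity and discrepancies}

Here we prove Theorem \ref{dual}. Line bundles are written additively, and a line bundle on $X$ and its pull-back to a modification are denoted by the same letter.

Recall that $\vol(D)=\limsup_k n!\,h^0(kD)/k^n$ extends to a continuous function on $N^1(X)_{\mathbb R}$, homogeneous of degree $n$ and positive exactly on the big classes. It is invariant under modifications, does not decrease when an effective class is added, and equals $D^n$ if $D$ is nef [La04, 2.2.C].

\begin{notation}
Let $D$ be a line bundle with a non-zero section and $\fb(D)$ its base ideal. A modification $Y\to X$ {\it resolves} $D$ if $\fb(D)\cdot\sO_Y=\sO_Y(-F)$ for a divisor $F$. Then $D=M+F$ on $Y$, where $M$ is spanned by the sections of $D$. The {\it moving self-intersection number}
$$v(D)=M^n$$
does not depend on $Y$. If $D$ has no non-zero section, we put $v(D)=0$. In both cases $0\leq v(D)\leq\vol(D)$.
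\end{notation}

\noindent We shall use two standard results.

\begin{theorem}\label{sf}
(1) (Siu) If $M$ and $P$ are nef $\bQ$-divisors, then
$$\vol(M-P)\geq M^n-nP\cdot M^{n-1}.$$
(2) (Fujita) If $D$ is a $\bQ$-divisor, then $v(mD)/m^n\to\vol(D)$ as $m$ runs through the factorials.
\end{theorem}

\noindent For (1) see [La04, 2.2.15] and its proof. Assertion (2) is trivial unless $D$ is big, and then it is [Fu94], [La04, 11.4.11]. The upper limit appearing there is a limit along the factorials because $v(kD)\geq k^nv(D)$ for integral $D$.

\subsection{Differentiating sections}

Fix the line bundle $L$ and a very ample line bundle $A$. Cover $X$ by finitely many affine open sets $U$, each equipped with trivialisations of $L$ and $A$ and with regular functions $x_1,\dots,x_n$ whose differentials form a basis of $\Omega^1_U$. A rational section $s$ of $D=pL+qA$, where $p,q\in\bZ$, is then given on $U$ by a function $s_U$.

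\begin{lemma}\label{diff}
There is a positive multiple $G$ of $A$ with the following property. For all $D=pL+qA$, all $s\in H^0(X,D)$ and all $U$, the functions $\partial s_U/\partial x_i$ lie in the ideal $\fb(D+G)|_U$.
\end{lemma}

\proof
Fix $U$ and $i$, and regard $\xi=\partial/\partial x_i$ as a rational vector field on $X$. Let $s'$ be the rational section of $D$ with $s'_U=\xi(s_U)$. On another chart $V$ we have $s_U=\alpha^p\beta^qs_V$, with $\alpha,\beta$ the transition functions of $L,A$. Therefore
$$s'_V=\xi(s_V)+\Big(p\,\frac{\xi(\alpha)}{\alpha}+q\,\frac{\xi(\beta)}{\beta}\Big)s_V .$$
So the poles of $s'$ are bounded by an effective divisor $Z$ independent of $p$, $q$ and $s$. Since $s'$ is regular on $U$, we may discard the components of $Z$ which meet $U$.

Choose $G$ such that $G-Z$ is spanned for each of the finitely many pairs $(U,i)$. The products of $s'$ with the sections of $G$ vanishing on $Z$ are regular sections of $D+G$, and on $U$ they generate the ideal $(\xi(s_U))$.
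\qed

\noindent We fix this $G$. The next lemma bounds the degree of $K_{Y/X}$ by the growth of $v$.

\begin{lemma}\label{growth}
Suppose that $D=pL+qA$ has a non-zero section. Let $\pi:Y\to X$ resolve $D$ and $D+G$, and write $D=M+F$ as above. Then
$$v(D+G)-v(D)\ \geq\ \Big(nG+\frac1nK_{Y/X}\Big)\cdot M^{n-1}.$$
\end{lemma}

\proof
Let $D+G=M'+F'$ be the corresponding decomposition of $D+G$. As $G$ is spanned, $\Delta=F-F'$ is effective, and $M'=M+G+\Delta$. Since $M$, $M'$ and $G$ are nef,
\begin{align*}
M'^n&=(M+G)^n+\Delta\cdot\sum_{i=0}^{n-1}M'^i\cdot(M+G)^{n-1-i}\\
&\geq M^n+(nG+\Delta)\cdot M^{n-1}.
\end{align*}
It remains to show that $K_{Y/X}\cdot M^{n-1}\leq n\Delta\cdot M^{n-1}$. Only the components $E$ of $K_{Y/X}$ with $E\cdot M^{n-1}>0$ contribute to the left side. Let $E$ be such a component, and let $e,a,a'$ be its multiplicities in $K_{Y/X},F,F'$. It suffices to prove
$$e\leq n(a-a').$$

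The morphism defined by $M$ is generically finite on $E$. Outside $F$ this morphism factors through $\pi$, which contracts $E$. Hence $a>0$. By generic finiteness we can also choose $s_1,\dots,s_n\in H^0(X,D)$ such that $s_1$ vanishes to order exactly $a$ along $E$, and the quotients $u_i=s_i/s_1$, $2\leq i\leq n$, restrict to algebraically independent functions on $E$. At a general point of $E$, a local equation $z$ of $E$ together with $u_2,\dots,u_n$ is then a system of coordinates on $Y$.

Take a chart $U$ meeting $\pi(E)$ and put $g_i=(s_i)_U$. On $Y$, near a general point of $E$, the function $g_1$ is $z^a$ times a unit and $g_i=u_ig_1$. So
$$dg_1\wedge\dots\wedge dg_n=g_1^{n-1}\,\frac{\partial g_1}{\partial z}\;dz\wedge du_2\wedge\dots\wedge du_n$$
vanishes along $E$ to order exactly $na-1$. But this form is the pull-back of
$$\det\Big(\frac{\partial g_i}{\partial x_j}\Big)\,dx_1\wedge\dots\wedge dx_n .$$
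By Lemma \ref{diff} each entry of the matrix has order at least $a'$ along $E$, while $\pi^*(dx_1\wedge\dots\wedge dx_n)$ has order $e$. Thus $na'+e\leq na-1$.
\qed

\noindent In particular $v(D+G)\geq v(D)$ for all $D=pL+qA$.

\subsection{Proof of Theorem \ref{dual}}

Choose a positive integer $b\geq n^2N$ such that $P=bG-L$ is ample.

\step1 We claim that for all $D=pL+qA$ and all rational $\lambda>0$,
\begin{equation}\label{rec}
v(D)-\vol(D-\lambda P)\ \leq\ \lambda b\,\big(v(D+G)-v(D)\big).
\end{equation}
This is clear if $D$ has no non-zero section. Otherwise take $Y$ and $M$ as in Lemma \ref{growth}. The hypothesis of the theorem extends by continuity from ample to nef classes, so $-L\cdot M^{n-1}\leq NK_{Y/X}\cdot M^{n-1}$. By the choice of $b$ and the lemma,
$$nP\cdot M^{n-1}\leq(nbG+nNK_{Y/X})\cdot M^{n-1}\leq b\,\big(v(D+G)-v(D)\big).$$
Now (\ref{rec}) follows from Siu's inequality:
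$$\vol(D-\lambda P)\geq\vol(M-\lambda P)\geq v(D)-\lambda nP\cdot M^{n-1}.$$

\step2 Suppose that $L$ is not pseudo-effective. The function $f(t)=\vol(L+tG)$ is continuous and non-decreasing, and there is $t_0>0$ such that $f(t)>0$ exactly when $t>t_0$. Put $\Phi(t)=\int_0^tf$. Fix rational numbers $T>t_0$ and $\epsilon>0$, and let $m$ be a large factorial.

We apply (\ref{rec}) with $D=mL+jG$ and $\lambda=\epsilon m$, so that
$$D-\lambda P=m\big((1+\epsilon)L+(j/m-\epsilon b)G\big),$$
and sum over $0\leq j<mT$. The right side telescopes, and its sum is at most $\epsilon mb\,v(mL+mTG)\leq\epsilon b\,m^{n+1}f(T)$. Hence
$$\frac1m\sum_{j=0}^{mT-1}\left[\frac{v(mL+jG)}{m^n}-(1+\epsilon)^nf\Big(\frac{j/m-\epsilon b}{1+\epsilon}\Big)\right]\leq\epsilon bf(T).$$
The functions $t\mapsto v(mL+\lfloor mt\rfloor G)/m^n$ on $[0,T]$ are non-decreasing and bounded by $f(T)$. By Fujita's theorem they converge to the continuous function $f$ at every rational point, hence everywhere. In the limit we obtain
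$$\Phi(T)-(1+\epsilon)^{n+1}\,\Phi\Big(\frac{T-\epsilon b}{1+\epsilon}\Big)\leq\epsilon bf(T),$$
where we have used that $f$ vanishes on negative numbers.

\step3 Divide by $\epsilon$ and let $\epsilon\to0$. This gives
$$(T+b)f(T)-(n+1)\Phi(T)\leq bf(T).$$
The constant $b$, and with it $N$, cancels:
$$Tf(T)\leq(n+1)\Phi(T)\leq(n+1)(T-t_0)f(T).$$
So $T\leq(n+1)(T-t_0)$ for every rational $T>t_0$. Letting $T\to t_0$ we find $t_0\leq0$, a contradiction.
\qed

\section{Tensor fields and ample polarisations}

It remains to prove Proposition \ref{ample}, which we do by Enoki's method. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and normalise curvature and Ricci forms so that they represent Chern classes. Yau's theorem [Ya78] is used together with its uniform estimate (for the latter see also [Ko98]).

\begin{theorem}\label{yau}
Let $(Y,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, and $h>0$ a smooth function with $\int h\,\omega_0^n=\int\omega_0^n$. There is a K\"ahler form $\omega=\omega_0+dd^cu$ with $\omega^n=h\,\omega_0^n$ and $\sup u=0$. Moreover $\sup|u|$ is bounded in terms of $(Y,\omega_0)$ and an upper bound for $h$.
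\end{theorem}

\noindent Let $s$ be a holomorphic section of a hermitian vector bundle with Chern connection $\nabla$ and curvature $\Theta$. The Bochner formula $dd^c|s|^2=\frac i{2\pi}\langle\nabla s,\nabla s\rangle-\langle\Theta s,s\rangle$ and the Cauchy--Schwarz inequality give, for every constant $\tau>0$,
\begin{equation}\label{boch}
dd^c\log(|s|^2+\tau)\ \geq\ -\frac{\langle\Theta s,s\rangle}{|s|^2+\tau}.
\end{equation}

\medskip\noindent{\bf Proof of Proposition \ref{ample}.}
Fix a metric on $H$ with curvature $\omega_0>0$, and a rational number $\epsilon>0$. Since $K_Y+\epsilon H$ is big, some multiple $k(K_Y+\epsilon H)$ has a non-zero section $\sigma$. The induced metric on this line bundle has curvature $k\theta$, where $\theta=\epsilon\omega_0-\Ric\omega_0$. Scale $\sigma$ so that $|\sigma|^2\leq1/6$, and for $0<\delta<1/6$ put
$$\rho=\log(|\sigma|^2+\delta)<0,\qquad\psi=\frac{\delta}{|\sigma|^2+\delta}\in(0,1].$$
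Below, $C$ denotes a large constant independent of $\delta$.

\step1 {\it A metric of almost non-positive Ricci curvature.} By (\ref{boch}) we have $dd^c\rho\geq-k(1-\psi)\theta\geq-C\omega_0$. Let $\omega=\omega_0+dd^cu$ be given by Theorem \ref{yau} for $h=c\,e^{\rho/k}$, with $c$ the normalising constant. Since $|\sigma|^{2/k}\leq e^{\rho/k}\leq1$, the function $h$ is bounded above independently of $\delta$. So $-C\leq u\leq0$. Moreover
$$\Ric\omega=\Ric\omega_0-\tfrac1k\,dd^c\rho\ \leq\ \epsilon\omega_0-\psi\theta\ \leq\ \eta:=(\epsilon+C\psi)\,\omega_0 .$$

\step2 {\it The Bochner argument.} Give $T_Y$ the metric $\omega$, and $L$ any metric, with curvature $\gamma$. As $\omega$ is K\"ahler, the $\omega$-trace of the curvature of $T_Y$ is the Ricci endomorphism. Its eigenvalues are at most ${\rm tr}_\omega\eta$, because $\Ric\omega\leq\eta$ and $\eta\geq0$. For a non-zero section $s$ of $T_Y^{\otimes N}\otimes L$ it follows that
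$$\langle\Theta s,s\rangle\wedge\omega^{n-1}\leq|s|^2\,(\gamma+N\eta)\wedge\omega^{n-1}.$$
Integrate (\ref{boch}) against $\omega^{n-1}$. The left side gives $0$, and letting $\tau\to0$ we obtain
\begin{equation}\label{deg}
0\leq\int_Y(\gamma+N\eta)\wedge\omega^{n-1}=L\cdot H^{n-1}+N\epsilon H^n+NC\int_Y\psi\,\omega_0\wedge\omega^{n-1}.
\end{equation}

\step3 {\it The last integral tends to $0$ with $\delta$.} This is an estimate of Chern--Levine--Nirenberg type. Put $I_j=\int_Y(-\rho)\,\omega^j\wedge\omega_0^{n-j}$. Then $I_0\leq\int_Y(-\log|\sigma|^2)\,\omega_0^n<\infty$. Integrating by parts, and using $0\leq-u\leq C$ and $dd^c\rho+C\omega_0\geq0$, we get
\begin{align*}
I_{j+1}-I_j&=\int_Y(-u)\,dd^c\rho\wedge\omega^j\wedge\omega_0^{n-j-1}\\
&\leq C\int_Y(dd^c\rho+C\omega_0)\wedge\omega^j\wedge\omega_0^{n-j-1}=C^2H^n .
\end{align*}
So $I_{n-1}$ is bounded independently of $\delta$. The function $x\log(1/x)$ increases on $(0,1/3]$. Comparing its values at $\delta$ and at $|\sigma|^2+\delta$ gives $\psi\leq-\rho/\log(1/\delta)$, whence
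$$\int_Y\psi\,\omega_0\wedge\omega^{n-1}\leq\frac{I_{n-1}}{\log(1/\delta)}\longrightarrow0 .$$
Letting first $\delta\to0$ and then $\epsilon\to0$ in (\ref{deg}), we conclude that $L\cdot H^{n-1}\geq0$.
\qed

\begin{thebibliography}{BDPP13}
\small

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun, Th. Peternell: The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[BFJ09]{BFJ09} S. Boucksom, C. Favre, M. Jonsson: Differentiability of volumes of divisors and a problem of Teissier. J. Algebraic Geom. 18 (2009), 279--308.

\bibitem[Ca95]{Ca95} F. Campana: Fundamental group and positivity of cotangent bundles of compact K\"ahler manifolds. J. Algebraic Geom. 4 (1995), 487--502.

\bibitem[CP11]{CP11} F. Campana, Th. Peternell: Geometric stability of the cotangent bundle and the universal cover of a projective manifold (with an appendix by M. Toma). Bull. Soc. Math. France 139 (2011), 41--74. We follow the preprint version of November 2007.

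\bibitem[CPa19]{CPa19} F. Campana, M. P\u aun: Foliations with positive slopes and birational stability of orbifold cotangent bundles. Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[Cao13]{Cao13} J. Cao: A remark on compact K\"ahler manifolds with nef anticanonical bundles and its applications. arXiv:1305.4397.

\bibitem[CaoP25]{CaoP25} J. Cao, M. P\u aun: Remarks on relative canonical bundles and algebraicity criteria for foliations in K\"ahler context. arXiv:2502.02183.

\bibitem[EKL95]{EKL95} L. Ein, O. K\"uchle, R. Lazarsfeld: Local positivity of ample line bundles. J. Differential Geom. 42 (1995), 193--219.

\bibitem[En88]{En88} I. Enoki: Stability and negativity for tangent sheaves of minimal K\"ahler spaces. Lecture Notes in Math. 1339, Springer 1988, 118--126.

\bibitem[Fu94]{Fu94} T. Fujita: Approximating Zariski decomposition of big line bundles. Kodai Math. J. 17 (1994), 1--3.

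\bibitem[GKP16]{GKP16} D. Greb, S. Kebekus, Th. Peternell: Movable curves and semistable sheaves. Int. Math. Res. Not. (2016), 536--570.

\bibitem[Gu16]{Gu16} H. Guenancia: Semistability of the tangent sheaf of singular varieties. Algebr. Geom. 3 (2016), 508--542.

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori: Birational geometry of algebraic varieties. Cambridge Univ. Press 1998.

\bibitem[Ko98]{Ko98} S. Ko\l odziej: The complex Monge--Amp\`ere equation. Acta Math. 180 (1998), 69--117.

\bibitem[La04]{La04} R. Lazarsfeld: Positivity in algebraic geometry I, II. Springer 2004.

\bibitem[Li21]{Li21} C. Li: K-stability and Fujita approximation. arXiv:2102.09457.

\bibitem[Mi87]{Mi87} Y. Miyaoka: Deformations of a morphism along a foliation and applications. Proc. Sympos. Pure Math. 46, Part 1 (1987), 245--268.

\bibitem[MM86]{MM86} Y. Miyaoka, S. Mori: A numerical criterion for uniruledness. Ann. of Math. 124 (1986), 65--69.

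\bibitem[Sc17]{Sc17} C. Schnell: On a theorem of Campana and P\u aun. \'Epijournal G\'eom. Alg\'ebrique 1 (2017), Art. 8.

\bibitem[Tr26]{Tr26} A. Trusiani: A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations (with an appendix by S. Boucksom). arXiv:2605.30063.

\bibitem[Ya78]{Ya78} S.-T. Yau: On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I. Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
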